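# Compact Lattice QED and the Tunnelling Correction to the Coulomb Potential

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The free energy of an arbitrary static charge distribution is bounded from above and below in Hamiltonian compact quantum electrodynamics on the three-dimensional cubic lattice. It is the Coulomb energy plus a nonnegative correction. At weak coupling, or at high temperature, the correction is exponentially small, and we determine its exponent exactly. The exponent is the classical action for one link angle to wind once. The bounds are uniform in the charges and the temperature, and they hold in infinite volume. The Coulomb energy is therefore correct to all orders of perturbation theory, although the true free energy differs from it and depends on the temperature.

---

Lattice gauge theory allows the force between charges to be studied outside perturbation theory$^{(1,2)}$, and compact QED is its simplest continuous example. Srivastava, Widom, Friedman and Panella$^{(3)}$ argued that the energy of static charges in the Hamiltonian model is the Coulomb energy at every coupling and temperature. This cannot hold in general, because the model confines at strong coupling$^{(4)}$. At weak coupling, the variational work of Drell, Quinn, Svetitsky and Weinstein$^{(5)}$ indicates that compactness adds only a small tunnelling term.

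Most rigorous weak coupling results concern the Euclidean lattice with discrete time. Guth$^{(6)}$ and Fröhlich and Spencer$^{(7)}$ proved the perimeter law there. For the Villain action, Garban and Sepúlveda$^{(8)}$ bounded the correction to the Gaussian perimeter coefficient from below, with twice the exponent that Guth predicted. Dario and Wu$^{(9)}$ obtained the $1/r$ tail in the Villain rotator, which is the present model at high temperature with its magnetic energy deleted. For the full Hamiltonian, Borgs and Seiler$^{(10)}$ proved deconfinement at nonzero temperature. None of these works determines the error of the Coulomb formula for the Hamiltonian. Our purpose is to find that error, with matching exponents in the upper and lower bounds.

We use the circuit of Ref. 3, with capacitance $C$ on links, inductance $\Lambda$ on plaquettes and charge unit $q$. In the energy unit $(\Lambda C)^{-1/2}$,

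$$H=\frac1{2K}\sum_l E_l^2+K\sum_p[1-\cos(d\phi)_p],\qquad K=\frac{\sqrt{C/\Lambda}}{q^2}.\tag{1}$$

Here $\phi_l$ is an angle, $E_l=-i\partial/\partial\phi_l$, and $K$ is the usual $1/g^2$. We write $d$ for the lattice exterior derivative, $d^*$ for its adjoint and $|\cdot|$ for the $\ell^2$ norm. On $\mathbb Z^3$ the operator $\Delta=dd^*+d^*d$ acts on each component of a form as the scalar Laplacian, and $0\le\Delta\le12$.

We work first in a cubic box with a conducting wall, so that all forms vanish on the wall and outside it. In the box, closed 1-forms and 2-forms are exact, over both the reals and the integers. A 3-form is exact when its sum vanishes.

Integer charges $\rho$ are imposed by the Gauss law $d^*E=\rho$. Let $Z_\rho$ be the trace of $e^{-\beta H}$ on this subspace, with $\beta=1/T$. The free energy of the charges is $F=-T\log(Z_\rho/Z_0)$, and its limit at $T=0$ is their ground state energy. With $G$ the scalar Green's function, put

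$$\mathcal E=dG\rho,\qquad U=\frac{(\rho,G\rho)}{2K}=\frac{|\mathcal E|^2}{2K},\qquad \sigma=\sum_l\sin^2(\pi\mathcal E_l).\tag{2}$$

Thus $\mathcal E$ is the Coulomb field and $U$ is the Coulomb energy.

A real path $\phi(t)$ has Euclidean action $K\mathcal A$, where

$$\mathcal A[\phi]=\int_0^\beta\Big\{\tfrac12|\dot\phi|^2+\sum_p[1-\cos(d\phi)_p]\Big\}dt.\tag{3}$$

The path has *winding* $\nu$ if $d\phi(\beta)-d\phi(0)=2\pi\nu$ with $\nu$ integer. Let $S=S(\beta)$ be the infimum of $\mathcal A$ over paths on $\mathbb Z^3$ that involve finitely many links and have nonzero winding. For $S(\infty)$, the paths start at $\phi=0$ and have any finite duration.

We shall prove the following. *For each $0<\delta<1$ there is a $c>0$ such that, for all $K>0$, all $T\ge0$ and all finitely supported integer $\rho$ on the infinite lattice,*

$$F-U\ \ge\ c\,(1+T)\,e^{-(1+\delta)KS}\,\sigma,\tag{4a}$$

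$$F-U\ \le\ (1+T)\,e^{-(1-\delta)KS}\,\sigma\qquad\text{if } KS\ge1/c.\tag{4b}$$

*Eq. (4b) also holds in every finite box. The infimum $S$ is unchanged if only one link is allowed to wind, and*

$$\max\Big\{\frac{16}{\sqrt3}+\frac{2\pi^2T}{3},\ \frac{4\pi^2T}{3}\Big\}\le S\le\frac{4\pi^2T}{3}+\min\Big\{\frac{32}{\sqrt6},\ \frac4T\Big\}.\tag{5}$$

We first derive an exact formula for $F-U$ and a comparison inequality. We then prove Eqs. (5), (4b) and (4a), in that order.

The projection onto the Gauss law is an average over gauge transformations $\alpha$, with phase $e^{i(\rho,\alpha)}$. By the Feynman–Kac formula, $Z_\rho/Z_0$ is the mean of this phase over real paths with weight $e^{-K\mathcal A}$. The initial point is taken modulo $2\pi$, and

$$Y\equiv\phi(\beta)-\phi(0)=d\alpha+2\pi w,\qquad w\ \text{integer}.$$

As $\alpha$ and $w$ vary, $Y$ covers the group $\{Y:dY\in2\pi\mathbb Z\}$ once. The winding is $\nu=dw$, and $(\rho,\alpha)=(\mathcal E,Y)-2\pi(\mathcal E,w)$. The longitudinal part of $\phi(t)-\phi(0)$ is a free Brownian motion, independent of the rest. So $(\mathcal E,Y)$ is Gaussian with variance $2\beta U$ and is independent of $\nu$. Therefore

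$$F-U=-T\log\langle\chi\rangle,\qquad \chi(\nu)=e^{2\pi i(\mathcal E,w)}.\tag{6}$$

The character $\chi$ depends only on $\nu$, because $(\mathcal E,du)=(\rho,u)$ is an integer for integer $u$.

Eq. (6) locates the gap in Ref. 3. The factor $e^{i(\mathcal E,\phi)}$ used there to solve the Gauss law is not periodic. It acquires the phase $e^{2\pi i\mathcal E_l}$ when $\phi_l$ advances by $2\pi$, and the radiation wave function must compensate for this phase.

Our comparison tool is Ginibre's inequality$^{(11)}$, in a form that includes the monotonicity of lattice Gaussians proved by Regev and Stephens-Davidowitz$^{(12)}$. On $\Gamma=\mathbb R^a\times\mathbb Z^b$, consider the weight

$$\exp\Big[-Q(x)+\sum_jJ_j\cos\psi_j(x)\Big],\qquad J_j\ge0,\tag{7}$$

where $Q$ is a positive definite quadratic form and the $\psi_j$ are linear. For linear $\psi$, *the mean $\langle e^{i\psi}\rangle$ is nonnegative, and it is nondecreasing in $Q$ and in each $J_j$.*

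Nonnegativity follows by expanding the cosine terms and using Poisson summation. For monotonicity it suffices, by Riemann sums, to treat a lattice $\Gamma$. Write two independent copies as $x=u+v$ and $x'=u-v$. Then $u$ and $v$ run over a common coset of $\Gamma$ in $\frac12\Gamma$, with weight

$$\exp\Big[-2Q(u)-2Q(v)+2\sum_jJ_j\cos\psi_j(u)\cos\psi_j(v)\Big].$$

The derivative of $\langle e^{i\psi}\rangle$ in $J_j$ is $2\langle g(u)g(v)\rangle$, with $g=\sin\psi\,\sin\psi_j$. Its derivative on adding the square of a linear form $\psi'$ to $Q$ is $4\langle g(u)g(v)\rangle$, with $g=\psi'\sin\psi$. After expansion of the exponential, both are sums of squares.

Periodic variables are included by adding $\varepsilon|x|^2$ to $Q$ and letting $\varepsilon\to0$. Path integrals are limits of their time discretizations. Sending a coefficient to infinity shows that *imposing a constraint $\psi'=0$ or $\psi_j\in2\pi\mathbb Z$ raises the mean, and releasing one lowers it.*

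In particular, a smaller box is obtained by freezing links, so $F$ increases with the box and has an infinite volume limit. The Coulomb field of a box is the projection of the infinite volume field onto gradients supported in that box. It therefore converges in $\ell^2$, and $U$ and $\sigma$ converge as well. It is enough to obtain estimates that are uniform in the box.

We now study the classical action. Let $\nu\ne0$ be a finitely supported closed integer 2-form on $\mathbb Z^3$. Then

$$(\nu,(\Delta+\mu)^{-1}\nu)\ge\tfrac23-o(1)\qquad(\mu\downarrow0),\tag{8}$$

uniformly in $\nu$. Indeed, at least two components of $\nu$ are nonzero. Each such component $j$ has zero sum, so $|j|^2$ is even. Its contribution is bounded as follows.

- If $|j|^2\ge4$, it is at least $4/(12+\mu)$.
- If $j$ is a pair of opposite unit charges that are not neighbors, the Schwarz inequality gives at least $4/(12+2\mu)$.
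- If they are neighbors, the contribution tends to $2[G(0)-G(1,0,0)]=1/3$.

The winding $\nu=d1_l$ of a single link attains $2/3$ at $\mu=0$. Equivalently, $\inf_u|1_l-du|^2=2/3$ over finitely supported $u$.

Let $h(a)$ be the minimum of $\int_0^\beta[\frac12a^2(\dot x-2\pi/\beta)^2+1-\cos x]\,dt$ over paths with $x(\beta)=x(0)+2\pi$. It is nondecreasing in $a$, and $0\le h\le\beta$. For $y\ge0$ we have

$$\tfrac12a^2\dot x^2+(y+1-\cos x)\ge a|\dot x|\sqrt{2(y+1-\cos x)},$$

with equality on a rotating pendulum orbit. Hence

$$h(a)=\max_{y\ge0}\,[aJ(y)-\beta y]-\frac{2\pi^2a^2}{\beta},\qquad J(y)=\int_0^{2\pi}\!\sqrt{2(y+1-\cos x)}\,dx.\tag{9}$$

The same inequality shows that winding $k$ times, with $2\pi k/\beta$ in place of $2\pi/\beta$, costs at least $h(|k|a)$. At the maximum in Eq. (9), $\beta=aJ'(y)\le2\pi a/\sqrt{2y}$. It follows that $(h/a)'=\beta y/a^2-2\pi^2/\beta\le0$. Since $J(0)=8$, we get $8a-2\pi^2a^2/\beta\le h(a)\le8a$. For $\beta=\infty$ we take $h(a)=8a$.

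Split $\dot\phi$ into its time average and the remainder. Apply Eq. (8) to the average, and $|d\dot\phi|^2\le12|\dot\phi|^2$ to the remainder. A path with winding $\nu\neq0$ then obeys

$$\mathcal A\ge\frac{4\pi^2}{3\beta}+\sum_ph\big(|\nu_p|/\sqrt{12}\big).\tag{10}$$

On the other hand, the trial paths $x(t)(1_l-du)$ come arbitrarily close to $4\pi^2/3\beta+4h(1/\sqrt6)$.

The form $\nu$ is a conserved current on the dual lattice. Unless $\nu=\pm d1_l$, it either occupies at least six plaquettes or is a single square with multiplicity at least two. In the first case the sum in Eq. (10) is at least $6h(1/\sqrt{12})\ge3\sqrt2\,h(1/\sqrt6)$. In the second it is at least $4h(1/\sqrt3)$. Neither improves on the trial paths, so single link windings suffice. Eq. (5) follows from our bounds on $h$. Rescaling time shows that $S$ is continuous at finite $\beta$. Letting a path rest at its endpoint gives $\limsup_{\beta\to\infty}S(\beta)\le S(\infty)$.

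We turn to the upper bound, Eq. (4b), and fix $0<\eta\le1/10$ with $5\eta\le\delta$. The plan of following a correlation inequality by a cluster expansion goes back to Guth$^{(6)}$. Here the comparison model must have finite range and must also retain nearly all of the classical action. The following estimate will be applied to it.

Consider a box with $M$ periodic time slices. A *polymer* $\gamma=(m,P)$ consists of a closed integer form $m$ and a set $P$ of plaquettes, whose joint support is connected by steps of length at most $R$. Its size is $|\gamma|=|m|^2+|P|$. Two polymers are compatible if they are more than $R$ apart. Each polymer has a closed winding $\nu_\gamma$, obtained by summing components of $m$ over time, and a real activity $z(\gamma)$ that is even in $m$. Let $\Xi(\chi)$ be the sum of $\prod z(\gamma)\chi(\nu_\gamma)$ over compatible families. Suppose that

$$|z(\gamma)|\le\theta^{|\gamma|}\ \text{ always},\qquad |z(\gamma)|\le\zeta\,\theta^{|\gamma|}\ \text{ if }\nu_\gamma\ne0.\tag{11}$$

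If $\theta$ is small enough, depending only on $R$ and $\eta$, then

$$\big|\log[\Xi(\chi)/\Xi(1)]\big|\le\tfrac12\eta^2M\zeta\,\sigma.\tag{12}$$

To prove this, we use the Kotecký–Preiss theorem$^{(13)}$. It states that if, for every $\gamma$, the sum of $|z(\gamma')|e^{|\gamma'|}$ over $\gamma'$ incompatible with $\gamma$ is at most $|\gamma|$, then $\Xi\ne0$ and $|\partial\log\Xi/\partial z(\gamma)|\le e^{|\gamma|}$. At most $C_R^n$ polymers of size $n$ contain a given cell, so the hypothesis holds for small $\theta$. By evenness we may replace $\chi$ by its real part. Linear interpolation of the activities then bounds the left side of Eq. (12) by

$$2\sum_\gamma|z(\gamma)|\,e^{|\gamma|}\sin^2\pi(\mathcal E,w_\gamma),\qquad dw_\gamma=\nu_\gamma.$$

For $|\gamma|=n$, the current $\nu_\gamma$ is a sum of dual loops of total length at most $n$. Spanning each loop inside its bounding box gives $w_\gamma$ with $\sum|w_\gamma|\le n^2$. The squared sine is then at most $n^4\max\sin^2\pi\mathcal E_l$, the maximum being over the support of $w_\gamma$. A given link lies in that support for at most $M(C_R')^n$ polymers of size $n$. Summing over $n$ with $\theta$ small gives Eq. (12).

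The finite range models come from one algebraic identity. Like finite range decompositions of Gaussian fields$^{(14)}$, it uses polynomials in a Laplacian. For an operator $0\le L\le\lambda/2$ and an integer $N\ge1$, set

$$D=\frac1\lambda\sum_{j=1}^N(1-L/\lambda)^{-j},\qquad B=\frac1\lambda\sum_{j=0}^{N-1}(1-L/\lambda)^{j}.\tag{13}$$

Summing the geometric series gives $B=(D^{-1}+L)^{-1}$. Also $D\ge N/\lambda$ and $B\ge1/\lambda$.

Consider first high temperature, $\beta\le\eta$. Deleting the magnetic energy lowers $\langle\chi\rangle$. What remains is the weight $\exp(-K|Y|^2/2\beta)$ on pairs $(Y,\nu)$ with $r\equiv dY-2\pi\nu=0$. Release this constraint, keeping $\nu$ closed, and insert the factor $\exp[-K(r,Dr)/2\beta]$, with $L=dd^*$ and $\lambda=24$. This lowers $\langle\chi\rangle$ again. Integration over $Y$ leaves the weight $\exp[-2\pi^2KT(\nu,B\nu)]$. Since $B$ has finite range, this is a polymer gas with $M=1$, $m=\nu$ and $P$ empty.

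With $\mu=\lambda/N$, extending the minimum below to all of $\ell^2(\mathbb Z^3)$ gives

$$4\pi^2(\nu,B\nu)=\min_Y\,[\,|Y|^2+(r,Dr)\,]\ge4\pi^2(\nu,(\Delta+\mu)^{-1}\nu).$$

By Eq. (8) we can fix $N$ so that $(\nu,B\nu)\ge\frac23(1-\eta)$ for all $\nu\ne0$. Use this bound on a fraction $1-\eta$ of the exponent, and $B\ge1/\lambda$ on the rest. Eq. (5) gives $S\le(1+\eta)4\pi^2T/3$. So Eq. (11) holds with $\zeta=e^{-(1-5\eta)KS}$ once $KS$ is large, and Eqs. (6) and (12) give Eq. (4b).

Now let $\eta\le\beta<\infty$. Here $S$ is bounded, so large $KS$ means large $K$. We first remove continuous time. Put $M=\lceil\beta/\eta^2\rceil$, $\tau=\beta/M\in[\eta^2/2,\eta^2]$ and $t_k=k\tau$. For $0\le s\le\tau$, introduce variables $y_{pk}(s)$ subject to the constraints

$$y_{pk}(s)=(d\phi)_p(t_k+s)-(d\phi)_p(t_k).$$

Write the cosines as $\cos[(d\phi)_p(t_k)+y_{pk}(s)]$. Replace $|\dot\phi|^2$ by the smaller form $(1-\eta)|\dot\phi|^2+(\eta/12)|\dot y|^2$, and then release the constraints. Both operations lower $\langle\chi\rangle$.

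We can now integrate out $y$, and also $\phi$ between the times $t_k$. The remaining variables form a 2-form $X$ on the space-time lattice. On a spatial plaquette, $X$ is $(d\phi)_p(t_k)$ modulo $2\pi$. On a temporal plaquette, it is the real number $\phi_l(t_{k+1})-\phi_l(t_k)$. By exactness in the box, the only restriction on $X$ is

$$dX=2\pi m,\qquad m\ \text{integer}.\tag{14}$$

The 3-form $m$ is the monopole current. With suitable orientations, $\nu_p$ is the sum of $m$ over the temporal cubes above $p$. A temporal plaquette has weight $\exp[-K(1-\eta)X^2/2\tau]$. A spatial plaquette has weight $W(X)$, where

$$W(x)=\mathbb E\exp\Big\{-K\int_0^\tau\big[1-\cos\big(x+b(s)/\sqrt K\big)\big]ds\Big\}$$

and $b$ is a Brownian motion of variance $12s/\eta$.

We need two properties of $W$. First, the harmonic oscillator kernel gives, as $K\to\infty$,

$$W(x/\sqrt K)\to W_0\,e^{-\kappa x^2/2},\qquad \kappa=\sqrt{\eta/12}\,\tanh\big(\tau\sqrt{12/\eta}\big).\tag{15}$$

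The convergence is uniform in $\tau$ and in bounded $x$. Here $W_0=[\cosh(\tau\sqrt{12/\eta})]^{-1/2}\ge\frac12$ and $(1-\eta)\tau\le\kappa\le\tau$. Second, $|\sin\frac x2|\le|\sin\frac{x+y}2|+\frac{|y|}2$ implies

$$(1-\eta)(1-\cos x)\le1-\cos(x+y)+y^2/2\eta.\tag{16}$$

Since $\mathbb E\exp(\int_0^\tau b^2/2\eta)=[\cos(\sqrt{12}\,\tau/\eta)]^{-1/2}\le2$, it follows that

$$W(x)\le2e^{-K(1-\eta)\tau(1-\cos x)}.\tag{17}$$

Let $v(x)=1-\cos x$ for $|x|\le\pi$, and $v(x)=2x^2/\pi^2$ otherwise. Then $\max(1-\cos x,\,2x^2/\pi^2)\le v(x)\le x^2/2$. Define

$$1+f(x)=\frac{W(x)}{W_0}\,e^{K\kappa x^2/2}\,1_{|x|\le\pi},\qquad \omega(x)=\tfrac12\kappa x^2-(1-2\eta)\tau v(x)\ge0.$$

Eq. (17) gives $|f|e^{-K\omega}\le4e^{-K\eta\tau v}$, which is small when $\sqrt K|x|$ is large. Eq. (15) covers bounded $\sqrt K|x|$. Thus

$$|f(x)|\le\varepsilon\,e^{K\omega(x)},\qquad\text{with }\varepsilon\to0\text{ as }K\to\infty.\tag{18}$$

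Next we remove the long range interaction. Give 2-forms the norm

$$\|X\|^2=\frac{1-\eta}{\tau}\sum_{\rm temporal}X^2+\kappa\sum_{\rm spatial}X^2,$$

and keep the ordinary norm on 3-forms. Let $d^\dagger$ be the corresponding adjoint, and take $L=dd^\dagger$ in Eq. (13), with $\lambda$ depending only on $\eta$. Release Eq. (14), allowing every closed integer $m$, and insert $\exp[-K(r,Dr)/2]$ with $r=dX-2\pi m$.

The comparison inequality applies, because $W$ is an integral of weights of the form (7). Both the weight and $\nu$ are invariant under $(X,m)\to(X+2\pi n,m+dn)$, for integer $n$ on spatial plaquettes. We use this invariance to put the spatial components of $X$ in $[-\pi,\pi]$. Thus $\langle\chi\rangle$ is at least its value in the model with weight

$$e^{-KQ(X,m)}\prod_{\rm spatial}[1+f(X_p)],\qquad Q=\tfrac12\|X\|^2+\tfrac12(r,Dr).\tag{19}$$

Completing the square gives $\min_XQ=2\pi^2(m,Bm)$. Under $e^{-KQ}$ at fixed $m$, the field $X$ is Gaussian with mean $2\pi d^\dagger Bm$ and covariance $(1-d^\dagger Bd)/K$. All these kernels have range at most $R=N+2$. Expanding the product in Eq. (19) therefore gives a polymer gas, with

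$$z(m,P)=e^{-2\pi^2K(m,Bm)}\ \mathbb E\prod_{p\in P}f(X_p).\tag{20}$$

The exponent of these activities is controlled by

$$I=Q-\sum_{\rm spatial}\omega(X_p)=\tfrac12(r,Dr)+\frac{1-\eta}{2\tau}\sum_{\rm temporal}X^2+(1-2\eta)\tau\sum_{\rm spatial}v(X).$$

Since $v\ge2x^2/\pi^2$, we have $I\ge Q/4$. We claim that, for $N$ large enough depending only on $\eta$,

$$I(X,m)\ge(1-4\eta)S(\beta)\qquad\text{whenever }\nu(m)\ne0.\tag{21}$$

We also claim that $S(\infty)$ may replace $S(\beta)$ here when $\beta$ exceeds some $\beta_1(\eta)$.

By the upper semicontinuity of $S$, both claims follow from a statement about sequences. If $N\to\infty$ and $\beta\to\beta_*\in[\eta,\infty]$ along configurations with $\nu\ne0$ and bounded $I$, then

$$\liminf I\ge(1-3\eta)S(\beta_*).\tag{22}$$

To prove Eq. (22), extend the configurations by zero to all of $\mathbb Z^3$. The norm $|X|$ is bounded, and $|r|\to0$ because $D\ge N/\lambda$. So $|m|^2$ is bounded. Pass to a subsequence on which $I$ tends to its lower limit, $\tau$ converges, and $M$ is constant or tends to infinity. We may also assume that $m$ splits into pieces of fixed shapes whose mutual distances diverge. One piece has nonzero winding. Translate it to the origin and take a pointwise limit.

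We obtain $X\in\ell^2$ on $\mathbb Z^3\times\mathbb Z_M$, where $\mathbb Z_\infty=\mathbb Z$. It satisfies $dX=2\pi m$, with $m$ finitely supported and $\nu(m)\ne0$. By Fatou's lemma,

$$\liminf I\ge(1-2\eta)\mathcal A_\tau(X),\qquad \mathcal A_\tau=\frac1{2\tau}\sum_{\rm temporal}X^2+\tau\sum_{\rm spatial}(1-\cos X).$$

For finite $M$, the current $m$ might carry a net magnetic charge around the time circle. To remove it, choose a lattice plane containing a plaquette with $\nu_p\ne0$. Keep the half of the configuration with the smaller action, counting terms in the plane with weight $\frac12$, and extend it by reflection. This does not increase $\mathcal A_\tau$, and it preserves $\nu_p$ and $dX=2\pi m$. Reflection reverses the orientation of spatial cubes, so the net magnetic charge now vanishes.

Whether $M$ is finite or infinite, we can then write $m=dn$ with $n$ integer and finitely supported. The form $X-2\pi n$ is closed and lies in $\ell^2$. By Fourier transformation, it is an $\ell^2$ limit of forms $da$ with $a$ finitely supported. Since $\mathcal A_\tau$ is continuous in $\ell^2$, we may assume that $X$ is finitely supported.

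Such an $X$ comes from a sequence $\phi(t_k)$ with winding $\nu$, and we interpolate this sequence linearly. By Eq. (16), $1-\eta$ times the magnetic action of a time step exceeds its discrete value by at most $(2\tau/\eta)|\phi(t_{k+1})-\phi(t_k)|^2$. This is at most $\eta$ times the kinetic action of the step. Hence $\mathcal A_\tau\ge(1-\eta)\mathcal A[\phi]\ge(1-\eta)S(\beta_*)$, which proves Eq. (22).

We can now bound the activities. Fix $N$ as in Eq. (21). Let $Q_P$ be the minimum of $Q$ over the components of $X$ outside $P$. It equals $2\pi^2(m,Bm)$ plus the quadratic exponent of the Gaussian marginal on $P$. Let $S'=(1-4\eta)S$ if $\nu(m)\ne0$, and $S'=0$ otherwise. Evaluating $I$ at the minimizer and using $\omega\ge0$, we find

$$Q_P-\sum_{p\in P}\omega(X_p)\ge\max(S',Q_P/4)\ge(1-\eta)S'+\eta Q_P/4.$$

Insert Eq. (18) into Eq. (20) and perform the $|P|$-dimensional Gaussian integral. The result is

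$$|z(m,P)|\le\Big(\frac{2\varepsilon}{\sqrt\eta}\Big)^{|P|}\exp\Big(-\frac{\pi^2\eta K|m|^2}{2\lambda}\Big)\,e^{-(1-\eta)KS'}.$$

For large $K$ this is Eq. (11), with $\zeta=e^{-(1-5\eta)KS}$. Since $M/\beta\le2/\eta^2$, Eqs. (6) and (12) give

$$F-U\le e^{-(1-5\eta)KS}\,\sigma.\tag{23}$$

For $\beta\ge\beta_1$ this also holds with $S(\infty)$, so the case $T=0$ follows by taking the limit. Eq. (4b) is proved.

It remains to prove the lower bound, Eq. (4a). Let $\phi_*$ be a path with winding $d1_l$, supported inside a cube of side $\ell$. Tile the lattice with such cubes, and freeze every link that is not interior to a complete cube in the box. This raises $\langle\chi\rangle$ and factorizes it into nonnegative means, one for each cube.

Within one cube, the inequality $(1-\cos x)(1-\cos y)\ge0$ gives

$$\mathcal A[\phi+\phi_*]+\mathcal A[\phi-\phi_*]\le2\mathcal A[\phi]+2\mathcal A[\phi_*].$$

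So, for every $\phi$, at least one of $\phi\pm\phi_*$ has at least $e^{-K\mathcal A[\phi_*]}$ times the weight of $\phi$. The function $\Theta=|1-\chi|^2$ satisfies $\Theta(\phi_*)\le2\Theta(\phi)+2\Theta(\phi\pm\phi_*)$ for either sign. Integrating over $\phi$ gives $e^{-K\mathcal A[\phi_*]}\Theta(\phi_*)\le6\langle\Theta\rangle$, that is,

$$\langle\chi\rangle_{\rm cube}\le1-\tfrac13e^{-K\mathcal A[\phi_*]}\sin^2\pi\mathcal E_l.\tag{24}$$

Take logarithms, and average over the $\ell^3$ translates of the tiling and the three directions of $l$. In the infinite volume limit,

$$F-U\ge\frac{T}{9\ell^3}\,e^{-K\mathcal A[\phi_*]}\,\sigma.\tag{25}$$

We must choose $\phi_*$ with $\ell$ independent of the temperature. For $\beta\le\eta$, the path $(2\pi t/\beta)(1_l-du)$, with one fixed $u$, has action at most $(1+2\eta)S$. On any compact interval of $\beta$, finitely many nearly minimizing paths suffice after rescaling time. This proves Eq. (4a) for bounded $\beta$.

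For large $\beta$, choose $\phi_*$ starting at zero, with some duration $b$ and with action at most $(1+\eta)S(\infty)$. Impose the further constraints $d\phi\in2\pi\mathbb Z$ at the times $0,b,2b,\dots$, and hold $\phi$ constant on the leftover interval. The time blocks are then independent, and Eq. (24) applies to each of them. For $\beta\ge b$ there are at least $\beta/2b$ blocks, so Eq. (25) holds with $T$ replaced by $1/2b$. This includes $T=0$.

Finally, fix $\beta\ge\beta_1$ and compare Eq. (25) for a unit charge with the $S(\infty)$ version of Eq. (23). Letting $K\to\infty$ shows that $S(\beta)\ge(1-5\eta)S(\infty)$. Thus the path just chosen has action at most $(1+\delta)S(\beta)$ when $\eta$ is small enough. This completes the proof of Eq. (4a).

The consequences for the Coulomb law are immediate. We always have $\sigma\le2\pi^2KU$, and $\sigma$ is comparable to $KU$ when $\max|\mathcal E_l|\le3/4$. That condition holds for two opposite unit charges at any separation, because $|\mathcal E|^2\le2G(0)<9/16$. Also $K(1+T)$ is comparable to $KS$ by Eq. (5). Hence, for all nonzero charge distributions obeying the condition,

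$$\frac FU=1+e^{-(1+o(1))KS(\beta)}\qquad(KS\to\infty),\tag{26}$$

uniformly in the distribution and the temperature. The upper half of Eq. (26) holds with no condition on the charges. At zero temperature the exponent lies between $9.2/g^2$ and $13.1/g^2$. At high temperature and any fixed coupling, it is asymptotic to $4\pi^2CT/3q^2$ in the original units. By Eq. (4a), the formula $F=U$ of Ref. 3 can be exact only when the Coulomb field is an integer on every link. Otherwise the correction is positive at $T=0$ and tends to zero as $T\to\infty$.

We have determined the exponent of the correction, but not its prefactor. For two point charges, our bounds resolve the $1/r$ interaction out to distances $e^{(1-\delta)KS}$, and they show that the energy stays bounded at all distances. They do not give the asymptotic form of the tail beyond that range, nor the location of the confining transition.

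**REFERENCES**

[1] K. G. Wilson, *Phys. Rev.* **D10**, 2445 (1974).

[2] J. Kogut and L. Susskind, *Phys. Rev.* **D11**, 395 (1975).

[3] Y. N. Srivastava, A. Widom, M. H. Friedman and O. Panella, *Compact Lattice QED and the Coulomb Potential*, arXiv:hep-ph/9209202 (1992).

[4] C. Borgs, *Commun. Math. Phys.* **116**, 309 (1988).

[5] S. D. Drell, H. R. Quinn, B. Svetitsky and M. Weinstein, *Phys. Rev.* **D19**, 619 (1979).

[6] A. H. Guth, *Phys. Rev.* **D21**, 2291 (1980).

[7] J. Fröhlich and T. Spencer, *Commun. Math. Phys.* **83**, 411 (1982).

[8] C. Garban and A. Sepúlveda, *Improved spin-wave estimate for Wilson loops in U(1) lattice gauge theory*, arXiv:2107.04021 (2021).

[9] P. Dario and W. Wu, *Massless Phases for the Villain model in d ≥ 3*, arXiv:2002.02946 (2020).

[10] C. Borgs and E. Seiler, *Commun. Math. Phys.* **91**, 329 (1983).

[11] J. Ginibre, *Commun. Math. Phys.* **16**, 310 (1970).

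[12] O. Regev and N. Stephens-Davidowitz, *SIAM J. Discrete Math.* **31**, 749 (2017).

[13] R. Kotecký and D. Preiss, *Commun. Math. Phys.* **103**, 491 (1986).

[14] R. Bauerschmidt, *Probab. Theory Relat. Fields* **157**, 817 (2013).
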